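\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\OO}{\widetilde O}
\newcommand{\Compare}{\mathsf{Compare}}
\newcommand{\Lookup}{\mathsf{Lookup}}

\title{Testing Expansion without Connectivity at Every Proximity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of distinguishing graphs of maximum degree $d$ whose components all have edge expansion at least $c$ from graphs that are $\eps$-far from having expansion $\Omega(\beta c^2/d)$ in every component. Melissaris recently solved it with $\OO(n^{1/2+\beta}/\eps+\sqrt n/\eps^4)$ neighbor queries. We reduce this to
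\[
 \OO\bigl(\sqrt{n/\eps}\,(\eps n)^{\beta}\bigr)
\]
for all $0<\beta\le1$ and $1/n\le\eps\le1$. The earlier bound is sublinear only for $\eps>n^{-1/8}$. For $\beta<1/2$, the new one is sublinear as soon as $\eps n$ exceeds a power of $\log n$.

The tester stores one collection of walk endpoints and uses it to assign labels to vertices cheaply. It then compares walks from sampled vertices with walks from a representative of their label, using many coarse comparisons and few fine ones.

The dependence on $\eps$ is optimal in the following sense. For fixed $d\ge3$, fixed $c<(d-2\sqrt{d-1})/2$, and a small rejection threshold $\gamma d$, the query complexity is $\sqrt{n/\eps}\,(\eps n)^{\Theta(\gamma)}$, up to logarithmic factors, for all $\eps$ between $1/n$ and a small multiple of $\gamma$. Above a large multiple of $\gamma$ it is zero. For the classical problem of testing connected expanders, the same method replaces the factor $1/\eps$ in the known testers by $1/\sqrt\eps$, and we prove that $\Omega(\sqrt{n/\eps})$ queries are necessary.
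\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a graph has $1/\eps$ components with $\eps n$ vertices each, and that at most one of them fails to expand. To find out whether one does, we could run an expansion test on each component. The birthday paradox puts the cost of one test at about $\sqrt{\eps n}$ queries, for a total of about $\sqrt{n/\eps}$. We show that essentially this many queries suffice on every graph, whatever the number and sizes of its components. The underlying problem, testing expansion without connectivity, was introduced by Dinur and Goldreich~\cite{DG}.

We work in the bounded-degree model of Goldreich and Ron~\cite{GR02}, with the conventions of Melissaris~\cite{Mel}. The input is a simple graph $G=(V,E)$ on $V=[n]$ with maximum degree at most $d$. It is presented as an $n\times d$ table whose row $v$ lists the neighbors of $v$ followed by blanks, and a query reads one entry. The distance between two graphs is the fraction of entries in which their tables differ, minimized over the orderings of the lists. The edge expansion $h(H)$ of a graph $H$ is the minimum of $|E(S,V(H)\setminus S)|/|S|$ over nonempty sets $S$ with at most half of the vertices; it is $+\infty$ for a single vertex. We denote by $\Xi_c(n)$ the class of graphs on $[n]$ with maximum degree at most $d$ all of whose components have edge expansion at least $c$. A graph is $\eps$-far from a class if its distance from every member is at least $\eps$.

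Expansion testers count collisions among the endpoints of random walks~\cite{GR00,CS,KS,NS}. In a connected expander the collision probability should be close to $1/n$. Without connectivity there is no known value to compare it with. Dinur and Goldreich overcome this with three-way collisions, using $\poly(1/\eps)n^{\alpha}$ queries for any fixed $\alpha>2/3$. Melissaris~\cite[Theorem~1.1]{Mel} compares return probabilities at two walk lengths and at the places where walks collide, and obtains
\begin{equation}\label{eq:old}
 \OO_{d,c,\beta}\!\left(\frac{n^{1/2+\beta}}{\eps}+\frac{\sqrt n}{\eps^4}\right)
\end{equation}
queries with rejection threshold $\Omega(\beta c^2/d)$. To our knowledge this is the best previous bound.

The two terms of Eq.~\eqref{eq:old} have different causes. The second appears because the error of each estimate enters the cost of repairing the graph, so the estimates need relative accuracy $O(\eps)$. The first appears because each of $1/\eps$ starting vertices is given more than $\sqrt n$ walks. The testers for connected expanders have this cost too~\cite{KS,NS}. Fewer starts could miss all the defective vertices, while far fewer walks from one start in a large component would not collide with each other. Our tester therefore lets different starts share their samples.

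\subsection{Our results}

As in~\cite{DG}, a pseudo-tester is allowed a rejection threshold smaller than its acceptance threshold $c$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ be an integer, let $0<c\le d$ and $0<\beta\le1$, and put $c_\beta=\beta c^2/(1080d)$. For every $n$ and every $1/n\le\eps\le1$, there is a pseudo-tester that makes
\[
 \OO_{d,c,\beta}\bigl(\sqrt{n/\eps}\,(\eps n)^{\beta}\bigr)
\]
queries in the worst case. With probability at least $2/3$, it accepts if $G\in\Xi_c(n)$ and rejects if $G$ is $\eps$-far from $\Xi_{c_\beta}(n)$.
\end{theorem}

The hidden factor is polynomial in $d$, $1/c$, $1/\beta$ and $\log n$. The threshold $c_\beta$ has the same form as in~\cite{Mel}. Compared with Eq.~\eqref{eq:old}, the second term disappears and the first is multiplied by $\eps^{1/2+\beta}$. At $\eps=n^{-1/8}$, for example, Eq.~\eqref{eq:old} is at least $n$, whereas Theorem~\ref{thm:main} gives $\OO(n^{9/16+\beta})$. For constant $\eps$ the two bounds agree, and Melissaris~\cite[Theorem~1.2]{Mel} shows that an exponent of this form is necessary. We extend that lower bound to all smaller values of $\eps$.

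\begin{theorem}[Lower bound at every proximity]\label{thm:lower}
For every integer $d\ge3$ and every $0<c<(d-2\sqrt{d-1})/2$, there are $a,b,\gamma_0>0$ with the following property. Fix $0<\gamma\le\gamma_0$, let $n$ be a sufficiently large multiple of $4$, and let $1/n\le\eps\le b\gamma$. Distinguishing graphs in $\Xi_c(n)$ from graphs $\eps$-far from $\Xi_{\gamma d}(n)$ with probability at least $2/3$ requires
\[
 \Omega_{d,c,\gamma}\bigl(\sqrt{n/\eps}\,(\eps n)^{a\gamma}\bigr)
\]
queries.
\end{theorem}

In this range, the two theorems show that the query complexity is $\sqrt{n/\eps}\,(\eps n)^{\Theta_{d,c}(\gamma)}$ up to logarithmic factors. Melissaris~\cite[Section~9]{Mel} asks what happens when $\eps$ stays fixed as $\gamma$ decreases. For the distance used there and here, an elementary construction shows that the problem becomes vacuous.

\begin{proposition}[Large proximity]\label{prop:vacuous}
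There is an absolute constant $C$ such that, for all $d\ge3$, $c'>0$ and $\eps\ge Cdc'$, no graph on $[n]$ of maximum degree at most $d$ is $\eps$-far from $\Xi_{c'}(n)$.
\end{proposition}

The method also applies to connected expanders. For these, Kale and Seshadhri~\cite{KS} use $\OO(n^{1/2+\beta}/\eps)$ queries; see also Nachmias and Shapira~\cite{NS}. Goldreich and Ron~\cite{GR02} prove a lower bound of $\Omega(\sqrt n)$.

\begin{theorem}[Connected expanders]\label{thm:connected}
Let $d\ge3$. In both parts the required success probability is $2/3$.
\begin{enumerate}[label=(\roman*)]
\item With the parameters and the query bound of Theorem~\ref{thm:main}, one can distinguish graphs with $h(G)\ge c$ from graphs $\eps$-far from having edge expansion at least $\min\{c_\beta,1\}/3$.
\item Let $0<c'\le c\le1/40$, let $n$ be even and sufficiently large, and let $1/n\le\eps\le c'/(4d)$. Distinguishing graphs with $h(G)\ge c$ from graphs $\eps$-far from having edge expansion at least $c'$ requires $\Omega_{d,c'}(\sqrt{n/\eps})$ queries.
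\end{enumerate}
\end{theorem}

\subsection{Further related work}

Estimating $\ell_2$ norms and distances from collisions goes back to Goldreich and Ron~\cite{GR00} and Batu et al.~\cite{BFRSW}. Czumaj, Peng, and Sohler~\cite{CPS} test clusterability by comparing walk distributions from different vertices in $\ell_2$. Peng and Shen~\cite{PS} compare walks from different vertices to detect one large induced expander. Our Lemma~\ref{lem:sparse} is a version of the argument in~\cite{KS,CPS} that a sparse cut keeps walk distributions apart. We need it for sets of every size and for an unbounded number of clusters.

The clustering oracles of Gluch et al.~\cite{GKLMS} and of Kapralov, Kochetkova, and Wrzos-Kaminska~\cite{KKW} store many walk endpoints in advance so that a vertex can be classified with few walks. Our labels use this trade-off. Those oracles assume that the input is clusterable and that the clusters have comparable sizes. Here the sizes are unrelated, and the tester must verify the labels on an arbitrary input.

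Passing from a nearly expanding set to an induced expander is known as trimming; see Saranurak and Wang~\cite{SW}. Lemma~\ref{lem:trim} is a variant of~\cite[Lemma~5.3]{Mel}. The lower bound of~\cite{Mel}, which we use as a black box, rests on the noisy-parity construction of Chiplunkar et al.~\cite{CKKMP} in the form given in~\cite{PS}.

\section{Techniques and proof overview}\label{sec:overview}

Let $k$ be a small multiple of $\eps n$. The repair can afford to discard $O(k)$ vertices, so the tester samples about $n/k$ starts and has about $\sqrt k$ queries for each. Its aim is to certify that, after few vertices are discarded, the rest fall into classes with no edges between them, and that no class contains two disjoint sets with small boundary. Trimming then turns each class into an expander.

\subsection{Labels from shared samples}

We choose about $n/k$ random seeds and mark about $\sqrt k$ walk endpoints from each. Seeds that mark a common vertex are merged, and each resulting group labels its marks with one representative vertex. If all components expand, the seeds in a component merge into one group, and their marks cover a $1/\sqrt k$ fraction of it. Any vertex of that component can then learn its label from about $\sqrt k$ walks, however large the component is.

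On other inputs the labels may be meaningless. Still, once the marks are fixed, the most likely label of each vertex defines a partition of $V$. Fresh samples check that few vertices have a neighbor with another label. Soundness uses nothing else about how the labels were produced.

\subsection{Many coarse comparisons and few fine ones}

Suppose that a class with representative $z$ contains two disjoint sets with small boundary, the smaller of size about $m$. After $O(\log m)$ steps, walks from at least $m^{1-O(\beta)}$ vertices of the class are at $\ell_2$ distance $m^{-1/2-O(\beta)}$ from the walk from $z$. Finding one of these vertices takes $n/m^{1-O(\beta)}$ starts, and seeing the difference takes $m^{1/2+O(\beta)}$ walks. The product decreases with $m$. We run this test for $m=k,2k,4k,\ldots$, so the scale $m=k$ dominates the cost. Sets with fewer than $k$ vertices need no scale of their own, since we discard all vertices that fail at scale $k$.

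\subsection{Components without a seed}

A component with fewer than $k$ vertices may receive no marks. At an unlabeled vertex $x$, we check that the return probability is at least $1/k$, and that a walk from $x$ usually ends at a vertex whose own walk distribution is close to that of $x$. Among vertices with these two properties there is a gap: two walk distributions at relative distance at most $7\eta$ are in fact at relative distance at most $3\eta$, where $\eta$ is the accuracy of the comparison. Closeness is therefore an equivalence relation.

Both kinds of classes are disjoint by construction, so we do not need the overlap argument of~\cite{DG,Mel}. The accuracy $\eta$ never enters the repair cost, and it need not be as small as $\eps$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. For $S\subseteq V$, let $\bd S=E(S,V\setminus S)$, and let $u_S$ be the uniform distribution on $S$. If two graphs differ in $M$ edges, then the minimum number of differing table entries lies between $M$ and $2M$. Indeed, a row that loses $i$ neighbors and gains $j$ contributes $\max\{i,j\}$.

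For the upper bound, put
\begin{equation}\label{eq:k}
 k=\left\lfloor\frac{c_\beta\,\eps n}{8d}\right\rfloor .
\end{equation}
If $k$ is below a sufficiently large absolute constant, the tester reads the whole table and decides exactly. This costs $dn=d\sqrt{n/\eps}\sqrt{\eps n}$ queries with $\eps n=O(d/c_\beta)$, which is within the claimed bound. We assume from now on that $k$, and hence $n$, is sufficiently large. The \emph{scales} are the numbers $k,2k,4k,\ldots$, up to the first that is at least $n$. For an integer $m\ge k$, define
\begin{equation}\label{eq:parameters}
 t_m=\lceil16d^2c^{-2}\log m\rceil\le18d^2c^{-2}\log m,
 \qquad \eta_m=\frac{m^{-\beta/10}}{100}.
\end{equation}

\subsection{Return probabilities and nearby walks}

Let $P=I-L_G/(2d)$, where $L_G$ is the Laplacian. This is the transition matrix of the lazy walk that crosses each incident edge with probability $1/(2d)$. It is symmetric, its eigenvalues lie in $[0,1]$, and a step costs at most one query. Write
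\[
 p_{m,x}=P^{t_m}(x,\cdot),\qquad A_{m,x}=\|p_{m,x}\|^2=P^{2t_m}(x,x),
\]
and define the \emph{ball}
\[
 N_m(x,\rho)=\bigl\{y\in V:\ \|p_{m,y}-p_{m,x}\|^2\le\rho^2\max\{A_{m,x},1/m\}\bigr\}.
\]
We drop the subscript $m$ when it is fixed.

\begin{lemma}[Mixing]\label{lem:mixing}
If $x$ lies in a component $C$ with $h(G[C])\ge c$, then $\|p_{m,x}-u_C\|\le m^{-2}$.
\end{lemma}

\begin{proof}
We may assume $|C|\ge2$. By Cheeger's inequality~\cite{HLW}, the restriction of $P$ to $C$ has spectral gap at least $c^2/(8d^2)$. The norm is thus at most $\exp(-c^2t_m/(8d^2))\le m^{-2}$.
\end{proof}

\begin{lemma}[Size of a ball]\label{lem:ball}
Suppose $A_{m,x}\ge1/m$, let $0<\rho<1$, and put $N=N_m(x,\rho)$. Then
\[
 \frac{P^{2t_m}(x,N)}{(1+\rho)A_{m,x}}\le|N|\le\frac1{(1-\rho)A_{m,x}}.
\]
\end{lemma}

\begin{proof}
By symmetry, $P^{2t}(x,y)=\langle p_x,p_y\rangle=A_x+\langle p_x,p_y-p_x\rangle$. For $y\in N$, Cauchy--Schwarz places this between $(1-\rho)A_x$ and $(1+\rho)A_x$. Sum over $y\in N$ and use $P^{2t}(x,N)\le1$.
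\end{proof}

\section{The tester}\label{sec:tester}

The tester has two subroutines. One compares walks from two vertices, and the other finds the label of a vertex. Every call uses fresh randomness.

\subsection{Comparing two walks}

The next estimate is the usual collision count~\cite{GR00,BFRSW}; compare~\cite[Lemma~4.1]{Mel}. We state it with an error that does not depend on the size of the domain.

\begin{lemma}[Collision estimate]\label{lem:collision}
Let $r$ be a distribution, $m\ge1$ and $0<u<1$. From $O(\sqrt m\,u^{-2}\log n)$ samples one can estimate $\|r\|^2$ within $u\max\{\|r\|^2,1/m\}$, with failure probability at most $n^{-6}$.
\end{lemma}

\begin{proof}
Put $A=\|r\|^2$ and $M=\max\{A,1/m\}$. Let $Z$ count the colliding pairs among $s\ge2$ samples, so $\E Z=\binom s2A$. Disjoint pairs are independent, and $\sum_vr(v)^3\le A^{3/2}$. Hence $\Var Z\le s^2A+s^3A^{3/2}$. By Chebyshev's inequality, $Z/\binom s2$ differs from $A$ by more than $uM$ with probability
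\[
 O\!\left(\frac{m}{s^2u^2}+\frac{\sqrt m}{su^2}\right).
\]
This is at most $1/10$ when $s$ is a large multiple of $\sqrt m/u^2$. Take the median of $O(\log n)$ repetitions.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
For each scale $m$ there is a procedure $\Compare_m(x,y)$ making $\OO(\sqrt m\,\eta_m^{-4})$ queries such that each of the following holds with probability at least $1-n^{-5}$.
\begin{enumerate}[label=(\roman*)]
\item If $x,y$ lie in the same component and its expansion is at least $c$, the procedure accepts.
\item If $y\notin N_m(x,\eta_m)$, the procedure rejects.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=\max\{A_x,A_y,1/m\}$ and
\[
 \Delta=\|p_x-p_y\|^2=2A_x+2A_y-4\|(p_x+p_y)/2\|^2.
\]
Apply Lemma~\ref{lem:collision} with $u=\eta^2/200$ to $p_x$, $p_y$ and $(p_x+p_y)/2$. Substituting the estimates gives $\widehat M$ and $\widehat\Delta$. Except with probability $3n^{-6}$, they satisfy $|\widehat M-M|\le uM$ and $|\widehat\Delta-\Delta|\le8uM=0.04\eta^2M$. The procedure accepts if and only if $\widehat\Delta\le\eta^2\widehat M/8$.

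In case (i), Lemma~\ref{lem:mixing} gives $\Delta\le4m^{-4}\le0.05\eta^2/m$, since $m\ge k$ is large. Thus $\widehat\Delta\le0.09\eta^2M$ and the procedure accepts. In case (ii), the triangle inequality gives
\[
 \sqrt M\le\sqrt{\max\{A_x,1/m\}}+\sqrt\Delta\le(1/\eta+1)\sqrt\Delta\le2\sqrt\Delta/\eta.
\]
Thus $\widehat\Delta\ge0.21\eta^2M$ and the procedure rejects.
\end{proof}

\subsection{Marks and labels}

Put $\Lambda=\lceil20\log n\rceil$ and $q=\lceil8\Lambda\sqrt k\rceil$. A \emph{long walk} has $t_{n^5}$ steps. In a component of expansion at least $c$, Lemma~\ref{lem:mixing} shows that its endpoint is within total variation distance $n^{-9}$ of uniform.

Choose $\lceil8\Lambda n/k\rceil$ independent uniform vertices, called \emph{seeds}; repeated vertices count as different seeds. The \emph{cloud} of a seed is the set of endpoints of $q$ independent long walks from it. Link two seeds if their clouds intersect. In each connected group of linked seeds, choose one seed, with vertex $z$ say, and \emph{mark} all vertices in the clouds of the group with the label $z$. Every marked vertex receives one label, and that label is a vertex of its own component.

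A \emph{probe} from $x$ runs $q$ long walks from $x$. It returns the label of the first marked endpoint, or $0$ if there is none. For fixed marks, let $\pi(x)\in V\cup\{0\}$ be the most likely result of a probe from $x$, with ties broken in favor of the smallest. The procedure $\Lookup(x)$ performs $\Lambda$ probes. It returns their common result if they all agree, and rejects otherwise. Its cost is $\OO(\sqrt k)$ queries.

\begin{lemma}[Labels]\label{lem:labels}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every graph and every choice of marks, $\Lookup(x)$ returns a value other than $\pi(x)$ with probability at most $n^{-5}$.
\item If $G\in\Xi_c(n)$, then with probability at least $1-n^{-3}$ the marks have the following properties. The function $\pi$ is constant on each component $C$. Its value is either a vertex of $C$ or $0$, and it is $0$ only if $|C|<k/4$. For each $x$, $\Lookup(x)$ returns $\pi(x)$ with probability at least $1-n^{-5}$.
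\end{enumerate}
\end{lemma}

\begin{proof}
Each result other than $\pi(x)$ has probability at most $1/2$. All probes therefore agree on such a result with probability at most $2^{1-\Lambda}$, which proves (i).

For (ii), a component of size $s\ge k/4$ receives at least $8\Lambda s/k\ge2\Lambda$ seeds in expectation. By the Chernoff bound, it receives at least $s/k$, except with probability $e^{-\Lambda/4}\le n^{-5}$. Condition on seeds for which this holds in all such components. Every component of size $s$ with $\ell\ge1$ seeds now satisfies $\ell\ge s/k$. There are at most $n^2$ seeds and $q\le n/2$. At a total variation cost of $n^{-6}$, we may thus treat all endpoints in the clouds as independent and uniform in their components.

Fix a component with $s$ vertices and $\ell\ge1$ seeds, and a family $J$ of at least $\ell/2$ of these seeds. Reveal their $|J|q$ endpoints one at a time. Until half the component is covered, each endpoint is new with conditional probability at least $1/2$. By Hoeffding's inequality, except with probability $e^{-|J|q/8}$, the clouds of $J$ cover at least
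\begin{equation}\label{eq:cover}
 \min\{s/2,\ |J|q/4\}\ge s/\sqrt k
\end{equation}
vertices. Now let $I$ be a family of $j$ seeds of the component, where $1\le j\le\ell/2$, and let $J$ consist of the others. The probability that no seed of $I$ is linked to a seed of $J$ is at most
\[
 e^{-|J|q/8}+(1-1/\sqrt k)^{jq}\le2e^{-j\Lambda}\le2n^{-20j}.
\]
There are at most $n^{2j}$ choices of $I$. Sum over $I$ and over the components, and also apply Eq.~\eqref{eq:cover} to the family of all seeds of each component. With total failure probability at most $n^{-3}$, every component with a seed has a single label on its marks, and these cover at least a $1/\sqrt k$ fraction of it.

A probe in such a component returns that label except with probability $e^{-q/\sqrt k}+qn^{-9}\le n^{-8}$. A component without a seed has fewer than $k/4$ vertices, and probes in it always return $0$. A union bound over $\Lambda$ probes finishes the proof.
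\end{proof}

\subsection{The procedure and its local conditions}

The tester performs the following steps. It rejects as soon as a subroutine rejects, and accepts if it reaches the end.
\begin{enumerate}
\item Choose the seeds and construct the marks.
\item Sample $\lceil5n/k\rceil$ independent uniform vertices $x$. For each, run $\Lookup$ at $x$ and at all its neighbors, and reject if two results differ. If the common result is $0$, do the following.
\begin{enumerate}
\item Estimate $A_{k,x}$ by Lemma~\ref{lem:collision} with $m=k$ and $u=1/2$. Reject if the estimate is below $2/k$.
\item Run $\Compare_k(x,y)$ for every neighbor $y$ of $x$, and for $20$ independent vertices $y$ drawn from $P^{2t_k}(x,\cdot)$.
\end{enumerate}
\item For every scale $m$, sample $\lceil10n/(\eta_mm)\rceil$ independent uniform vertices $x$. For each, run $\Lookup(x)$. If it returns $z\ne0$, run $\Compare_m(z,x)$.
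\end{enumerate}

Call a vertex $x$ \emph{settled} if
\begin{equation}\label{eq:settled}
 A_{k,x}\ge1/k\qquad\text{and}\qquad P^{2t_k}\bigl(x,N_k(x,\eta_k)\bigr)\ge3/4.
\end{equation}
For fixed marks, let $D$ be the set of vertices $x$ for which at least one of the following holds:
\begin{itemize}
\item some neighbor $y$ has $\pi(y)\ne\pi(x)$;
\item $\pi(x)=0$ and $x$ is not settled;
\item $\pi(x)=0$ and some neighbor of $x$ lies outside $N_k(x,\eta_k)$.
\end{itemize}
For each scale $m$, put $B_m=\{x:\pi(x)\ne0,\ x\notin N_m(\pi(x),\eta_m)\}$. The conditions needed for soundness are
\begin{equation}\label{eq:certificate}
 |D|\le k,\qquad |B_m|\le\eta_mm/2\quad\text{for every scale }m.
\end{equation}

\begin{proposition}[Guarantees of the procedure]\label{prop:test}
The tester makes $\OO(nk^{(\beta-1)/2})$ queries on every execution. It accepts each graph in $\Xi_c(n)$ with probability at least $9/10$. For any graph and any marks violating Eq.~\eqref{eq:certificate}, it rejects with conditional probability at least $9/10$.
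\end{proposition}

\begin{proof}
Step 1 costs $\OO(n/\sqrt k)$ queries and step 2 costs $\OO((n/k)\sqrt k\,\eta_k^{-4})$. At scale $m$, step 3 costs
\[
 \OO\!\left(\frac n{\eta_mm}\cdot\frac{\sqrt m}{\eta_m^4}\right)
 =\OO\bigl(nm^{(\beta-1)/2}\bigr).
\]
Since $\beta\le1$, $m\ge k$, and there are $O(\log n)$ scales, the query bound follows.

Let $G\in\Xi_c(n)$ and suppose that the marks are as in Lemma~\ref{lem:labels}(ii). Steps 2 and 3 make at most $n^3$ subroutine calls, so all of them behave as specified except with probability $n^{-2}$. Neighbors then receive equal labels, and every comparison is between vertices of one component. If $\pi(x)=0$, then $p_{k,x}$ is supported on fewer than $k/4$ vertices. Hence $A_{k,x}>4/k$ and its estimate exceeds $2/k$. The tester accepts.

Finally, fix any marks. If $|D|>k$, step 2 samples some $x\in D$ with probability at least $1-e^{-5}$. Except with probability $n^{-2}$, every lookup either rejects or agrees with $\pi$, every estimate is accurate, and every comparison covered by Lemma~\ref{lem:compare}(ii) rejects. The first and third defects in the definition of $D$ then cause rejection. So does $\pi(x)=0$ with $A_{k,x}<1/k$, since the estimate is below $3/(2k)$. In the remaining case the second inequality of Eq.~\eqref{eq:settled} fails. One of the $20$ sampled vertices then lies outside $N_k(x,\eta_k)$ with probability at least $1-(3/4)^{20}>0.99$. If instead $|B_m|>\eta_mm/2$, step 3 samples a vertex of $B_m$ at scale $m$ with probability at least $1-e^{-5}$, and its lookup or its comparison rejects. In both cases the rejection probability exceeds $9/10$.
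\end{proof}

\section{Expanding sets from nearby walks}\label{sec:structural}

Call a set $S$ \emph{$\theta$-sparse} if $|\bd S|<\theta|S|$; in particular $S$ is nonempty. Call a set \emph{$\theta$-indivisible} if it does not contain two disjoint $\theta$-sparse sets. Boundaries are always taken in the whole graph. We first derive indivisibility from closeness of walks, and then derive expansion from indivisibility.

\subsection{Two sparse sets cannot share a center}

\begin{lemma}[Vertices outside a ball]\label{lem:sparse}
Let $m$ be a scale, and let $S,T$ be disjoint $3c_\beta$-sparse sets with $|S|\le\min\{|T|,m\}$. For every $z\in V$, more than $\eta_m|S|$ vertices of $S\cup T$ lie outside $N_m(z,3\eta_m)$.
\end{lemma}

\begin{proof}
Put $f=u_S-u_T$ and $g=3c_\beta/d=\beta c^2/(360d^2)$. Then $\|f\|^2=1/|S|+1/|T|$. Since $I-P$ is positive semidefinite,
\[
 \langle f,(I-P)f\rangle
 \le2\langle u_S,(I-P)u_S\rangle+2\langle u_T,(I-P)u_T\rangle
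 =\frac{|\bd S|}{d|S|^2}+\frac{|\bd T|}{d|T|^2}\le g\|f\|^2.
\]
Expand $f$ in an eigenbasis of $P$ and apply Jensen's inequality to $\lambda\mapsto\lambda^t$ on $[0,1]$. With Eq.~\eqref{eq:parameters}, this gives
\begin{equation}\label{eq:survive}
 \langle f,P^tf\rangle\ge(1-g)^t\|f\|^2\ge e^{-2gt}\|f\|^2
 \ge m^{-\beta/10}\|f\|^2=100\eta\|f\|^2.
\end{equation}

Suppose that at most $\eta|S|$ vertices of $S\cup T$ lie outside $N=N_m(z,3\eta)$. We claim that
\[
 \max\{A_z,1/m\}\le2/|S|\le2\|f\|^2.
\]
If $A_z<1/m$, this follows from $|S|\le m$. Otherwise it follows from Lemma~\ref{lem:ball}, which gives $(1-\eta)|S|\le|N|\le1/((1-3\eta)A_z)$.

Choose $x\in S$ and $y\in T$ uniformly, so that $P^tf=\E[p_x-p_y]$. When both lie in $N$, the claim gives $\|p_x-p_y\|\le6\sqrt2\,\eta\|f\|$, and hence $\langle f,p_x-p_y\rangle\le9\eta\|f\|^2$. The remaining event has probability at most $2\eta$. On it we use that $p_x$ and $p_y$ are distributions:
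\[
 \langle f,p_x-p_y\rangle\le\max_vf(v)-\min_vf(v)=\|f\|^2.
\]
Thus $\langle f,P^tf\rangle\le11\eta\|f\|^2$, contradicting Eq.~\eqref{eq:survive}.
\end{proof}

\subsection{An equivalence relation on settled vertices}

\begin{lemma}[Classes of settled vertices]\label{lem:classes}
For settled vertices $x,y$, write $x\sim y$ if $N_k(x,\eta_k)$ and $N_k(y,\eta_k)$ intersect. This is an equivalence relation, and each of its classes is $3c_\beta$-indivisible.
\end{lemma}

\begin{proof}
We work at scale $k$, where $\eta\le1/100$. For settled $x$, the ball $N(x,\rho)$ consists of the vertices $y$ with $\|p_y-p_x\|\le\rho\|p_x\|$. If $x\sim y$, then
\[
 \|p_x-p_y\|\le\eta(\|p_x\|+\|p_y\|)\le2\eta\|p_x\|+\eta\|p_x-p_y\|,
\]
so $y\in N(x,3\eta)$.

Conversely, suppose that $x,y$ are settled and $y\in N(x,7\eta)$. Then $A_y\le(1+7\eta)^2A_x$. By Lemma~\ref{lem:ball} and Eq.~\eqref{eq:settled}, each of $N(x,\eta)$ and $N(y,\eta)$ has at least
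\[
 \frac{3/4}{(1+\eta)(1+7\eta)^2A_x}\ge\frac{0.6}{A_x}
\]
vertices. Both are contained in $N(x,9\eta)$, which has at most $1.1/A_x$ vertices by the same lemma. They must intersect, so $x\sim y$.

The relation is reflexive and symmetric. If $x\sim y\sim w$, then
\[
 \|p_w-p_x\|\le3\eta\|p_x\|+3\eta(1+3\eta)\|p_x\|\le7\eta\|p_x\|,
\]
and hence $x\sim w$.

The class of $z$ is contained in $N(z,3\eta)$, which has at most $1/((1-3\eta)A_z)\le2k$ vertices. Of two disjoint subsets of the class, the smaller has at most $k$ vertices. By Lemma~\ref{lem:sparse} with $m=k$, they cannot both be $3c_\beta$-sparse.
\end{proof}

\subsection{From an indivisible set to an induced expander}

\begin{lemma}[Trimming]\label{lem:trim}
Let $\theta>0$, and let $K$ be a $\theta$-indivisible set in any graph $G$. There is $U\subseteq K$ with $|K\setminus U|\le3|\bd K|/\theta$ such that $U$ is empty or $h(G[U])\ge\theta/3$.
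\end{lemma}

\begin{proof}
Put $\alpha=\theta/3$, and choose $U\subseteq K$ to maximize $\alpha|U|-|\bd U|$. Comparison with $K$ gives $\alpha|K\setminus U|\le|\bd K|$. For $S\subseteq U$, comparison with $U\setminus S$ gives $|E(S,V\setminus U)|\le|E(S,U\setminus S)|+\alpha|S|$. Therefore
\begin{equation}\label{eq:trim}
 |\bd S|\le2|E(S,U\setminus S)|+\alpha|S|.
\end{equation}
Suppose that some $S\subseteq U$ with $0<|S|\le|U|/2$ has $|E(S,U\setminus S)|<\alpha|S|$. Applying Eq.~\eqref{eq:trim} to $S$ and to $U\setminus S$ shows that both are $\theta$-sparse, a contradiction.
\end{proof}

\section{Combining the classes and proving soundness}\label{sec:soundness}

The local conditions lead to a repair that only isolates vertices.

\begin{lemma}[Repair]\label{lem:repair}
If Eq.~\eqref{eq:certificate} holds for some marks, then there is $R\subseteq V$ with $|R|\le3\eps n/8$ such that every component of $G[V\setminus R]$ has expansion at least $c_\beta$.
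\end{lemma}

\begin{proof}
Put $W=D\cup B_k$, so $|W|\le2k$. Partition $V\setminus W$ into classes as follows. Group the vertices with nonzero label according to $\pi$. The vertices with label $0$ are settled, since they are not in $D$; group them according to $\sim$.

No edge joins two classes. Indeed, adjacent vertices $x,y\notin W$ have the same label. If it is $0$, then $y$ belongs to both $N_k(x,\eta_k)$ and $N_k(y,\eta_k)$, so $x\sim y$. Every edge leaving a class thus ends in $W$, and
\[
 \sum_K|\bd K|\le d|W|\le2dk.
\]

Every class is $3c_\beta$-indivisible. For label $0$ this follows from Lemma~\ref{lem:classes}. Suppose that the class $K$ with label $z\ne0$ contains disjoint $3c_\beta$-sparse sets $S,T$ with $|S|\le|T|$. Let $m$ be the least scale with $m\ge|S|$. Each vertex of $K$ outside $N_m(z,3\eta_m)$ is in $B_m$, so Lemma~\ref{lem:sparse} gives $|K\cap B_m|>\eta_m|S|$. If $m=k$, this is impossible because $B_k\subseteq W$. If $m>k$, then $|S|>m/2$, and it contradicts Eq.~\eqref{eq:certificate}.

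Apply Lemma~\ref{lem:trim} to each class with $\theta=3c_\beta$. Let $R$ consist of $W$ and all trimmed vertices. The nonempty remaining sets are the components of $G[V\setminus R]$, and by Eq.~\eqref{eq:k},
\[
 |R|\le2k+\frac{2dk}{c_\beta}\le\frac{3dk}{c_\beta}\le\frac{3\eps n}8.\qedhere
\]
\end{proof}

\subsection{Completeness, soundness, and query complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Completeness is part of Proposition~\ref{prop:test}. If some marks satisfy Eq.~\eqref{eq:certificate}, delete all edges incident to the set $R$ of Lemma~\ref{lem:repair}. This gives a graph in $\Xi_{c_\beta}(n)$ and changes at most $2d|R|<\eps nd$ entries. On an $\eps$-far graph, therefore, every choice of marks violates Eq.~\eqref{eq:certificate}, and the tester rejects with probability at least $9/10$. Since $c_\beta\eps n/(16d)\le k\le\eps n$, the number of queries is
\[
 \OO\bigl(nk^{(\beta-1)/2}\bigr)=\OO\bigl(\sqrt{n/\eps}\,(\eps n)^{\beta/2}\bigr).
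\]
This is within the stated bound because $\eps n\ge1$. All suppressed factors are polynomial in $d$, $1/c$, $1/\beta$ and $\log n$.
\end{proof}

\section{The dependence on the proximity parameter}\label{sec:lower}

We hide one hard instance among about $1/\eps$ blocks. The hard instance comes from the following result.

\begin{theorem}[{Melissaris~\cite[Theorem~1.2]{Mel}}]\label{thm:mel}
For $d\ge3$ and $0<c<(d-2\sqrt{d-1})/2$, there are $a_1,b,\gamma_0>0$ such that the following holds for each fixed $0<\gamma\le\gamma_0$ and all sufficiently large multiples $m$ of $4$. Distinguishing graphs in $\Xi_c(m)$ from graphs $b\gamma$-far from $\Xi_{\gamma d}(m)$ with probability at least $2/3$ requires $\Omega_{d,c,\gamma}(m^{1/2+a_1\gamma})$ queries.
\end{theorem}

\subsection{Farness of a disjoint union}

A repair may join the hard block to the other blocks. Trimming shows that this saves only a constant factor when $\gamma$ is fixed.

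\begin{lemma}[Farness from one block]\label{lem:block}
Let $0<\gamma\le1$. Suppose that an $n$-vertex graph $G$ is the disjoint union of an $m$-vertex graph $X$ and another graph. If $X$ is $\delta$-far from $\Xi_{\gamma d/3}(m)$, then $G$ is $\gamma\delta m/(8n)$-far from $\Xi_{\gamma d}(n)$.
\end{lemma}

\begin{proof}
Let $H\in\Xi_{\gamma d}(n)$ differ from $G$ in $M$ edges. For a component $C$ of $H$, the set $C\cap V(X)$ is $\gamma d$-indivisible in $H$, because one of any two disjoint subsets of $C$ has at most $|C|/2$ vertices. An edge of $H$ leaving such a set also leaves $V(X)$, so there are at most $M$ of these edges in total. Lemma~\ref{lem:trim}, applied in $H$, trims at most $3M/(\gamma d)$ vertices from these sets. Isolating the trimmed vertices in $H[V(X)]$ gives a graph in $\Xi_{\gamma d/3}(m)$. It differs from $X$ in at most $M+3M/\gamma\le4M/\gamma$ edges. Hence $8M/\gamma\ge\delta md$. The tables of $G$ and $H$ differ in at least $M$ entries, which proves the lemma.
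\end{proof}

\subsection{Searching for the hard block}

The following argument is the standard lower bound for an OR of independent query problems; see, for example,~\cite{GJPW}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $b,\gamma_0$ from Theorem~\ref{thm:mel}, decreasing $\gamma_0$ so that $\gamma_0\le c/d$, and put $a=a_1/3$. If $b\gamma^2/48\le\eps\le b\gamma$, the claim follows from that theorem, since a $b\gamma$-far graph is $\eps$-far.

Suppose $\eps<b\gamma^2/48$. Let $m$ be the least multiple of $4$ that is at least $24\eps n/(b\gamma^2)$ and is large enough for Theorem~\ref{thm:mel} with parameter $\gamma/3$. For large $n$ we have $m\le n$. Moreover $m=\Theta(\eps n)$ and $r=\lfloor n/m\rfloor=\Theta(1/\eps)$, with constants depending on $d,c,\gamma$. Call an $m$-vertex table YES if its graph is in $\Xi_c(m)$, and NO if its graph is $(b\gamma/3)$-far from $\Xi_{\gamma d/3}(m)$. By Theorem~\ref{thm:mel} and the minimax theorem, there are $T=\Omega(m^{1/2+a\gamma})$ and a distribution $\mu$ on these tables such that every algorithm making fewer than $T$ queries errs with probability greater than $1/3$ under $\mu$. In particular, YES tables have positive probability. Let $\mu_Y$ be $\mu$ conditioned on YES.

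Consider a tester for the $n$-vertex problem, amplified to error $1/10$, that makes $Q$ queries. Given $X\sim\mu$, place $X$ in a uniformly random one of $r$ disjoint blocks. Fill the other blocks with independent samples from $\mu_Y$, and add $n-rm$ isolated vertices. Simulate the tester on this graph, but answer NO if it attempts more than $10Q/r$ queries to $X$.

If $X$ is NO, the graph is $\eps$-far from $\Xi_{\gamma d}(n)$ by Lemma~\ref{lem:block}, so the error is at most $1/10$. Conditional on $X$ being YES, the graph is in $\Xi_c(n)$ and its table is independent of the position of $X$. The expected number of queries to $X$ is then at most $Q/r$. By Markov's inequality the simulation is cut off with probability at most $1/10$, so the error is at most $1/5$. It follows that $10Q/r\ge T$, that is, $Q=\Omega(\eps^{-1}(\eps n)^{1/2+a\gamma})$.
\end{proof}

\subsection{Proximity larger than the rejection threshold}

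We use the following standard fact~\cite{HLW}. For some absolute $0<h_0\le1$, there is a graph of every order with maximum degree at most $3$ and expansion at least $h_0$. One can take cubic expanders for large even orders, subdivide an edge for large odd orders, and take paths for small orders.

\begin{proof}[Proof of Proposition~\ref{prop:vacuous}]
We show that every graph has distance at most $80dc'/h_0$ from $\Xi_{c'}(n)$. Put $\ell=\lfloor h_0/(4dc')\rfloor$. If $\ell<3$, the claimed distance exceeds $1$, so assume $\ell\ge3$. A component with fewer than $\ell$ vertices has expansion at least $1/\ell\ge c'$, and we leave it unchanged.

In any other component, root a spanning tree at a leaf. Repeatedly cut off a minimal rooted subtree with at least $\ell$ vertices, and attach the final remainder to the last subtree cut off. This partitions the component into trees, called pieces, with between $\ell$ and $d\ell$ vertices. In each piece choose three vertices of tree degree at most $2$, called ports. At each port of degree $d$, delete an incident edge that is not in its tree. Take an auxiliary graph on the pieces with maximum degree at most $3$ and expansion at least $h_0$. Realize each of its edges by an edge between ports, using each port at most once and adding the edge if it is absent. The degree bound is preserved. At most five edges change per piece, so the total distance is at most $10/(d\ell)\le80c'/h_0$.

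Consider a cut of the modified component with $e$ crossing edges. Let $e_1$ be the number of pieces it splits and $e_2$ the number of realized auxiliary edges crossing it, so $e_1+e_2\le e$. The unsplit pieces form two families, one on each side. At most $3e_1+e_2\le3e$ auxiliary edges leave the smaller family, so it has at most $3e/h_0$ members. The corresponding side of the cut meets at most $3e/h_0+e_1\le4e/h_0$ pieces. It therefore has at most $4d\ell e/h_0\le e/c'$ vertices, as required.
\end{proof}

\section{Connected expanders}\label{sec:connected}

\subsection{The upper bound}

After the repair, we reinsert the isolated vertices by subdividing edges, as do Peng and Shen~\cite{PS}.

\begin{proof}[Proof of Theorem~\ref{thm:connected}(i)]
Run the tester with proximity $\eps/2$, reading the whole graph as before when $k$ is small. In addition, reject if the marks carry two different labels or a lookup returns $0$. By Lemma~\ref{lem:labels}(ii), the completeness proof applies to every graph with $h(G)\ge c$. For soundness, add all vertices with $\pi(x)=0$ to $D$. The rejection guarantee of Proposition~\ref{prop:test} remains valid. If the marks have one label and satisfy Eq.~\eqref{eq:certificate}, the proof of Lemma~\ref{lem:repair} has only one class. It gives $U=V\setminus R$ with $h(G[U])\ge c_\beta$ and $|R|\le3\eps n/16$. It remains to show that such a graph is not $\eps$-far.

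Delete the edges incident to $R$. Use the vertices of $R$ to subdivide distinct edges of a rooted spanning tree of $G[U]$, and assign each of them to the child endpoint of its edge. This assignment is injective. The new graph $H$ has maximum degree at most $d$, and at most $2(d+3)|R|<\eps nd$ entries have changed.

Consider a cut of $H$ with $e$ crossing edges. Its restriction to $G[U]$ has at most $e$ crossing edges, so one side $S$ satisfies $|S\cap U|\le e/c_\beta$. Each vertex of $S\cap R$ is either assigned to a vertex of $S\cap U$ or joined to its assigned vertex by a crossing edge. Hence $|S|\le2e/c_\beta+e$, and $h(H)\ge\min\{c_\beta,1\}/3$.
\end{proof}

\subsection{Hiding a small component}

Goldreich and Ron~\cite{GR02} compare one random graph with two disjoint random graphs of half the size. We make one part small. The algorithm may now see many collisions, and the coupling has to allow those in the large part.

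\begin{proof}[Proof of Theorem~\ref{thm:connected}(ii)]
Let $s$ be the least even integer with $s\ge\eps nd/c'$. Then $120\le s\le n/2$. The YES graph is the union of three independent uniform perfect matchings on $[n]$, with parallel edges merged. By Friedman's theorem for this model~\cite{Fri}, the multigraph has second adjacency eigenvalue at most $2\sqrt2+0.01$ with probability $1-o(1)$. Its expansion is then at least $(3-2\sqrt2-0.01)/2>3/40$, and merging edges loses a factor of at most $3$.

For the NO graph, color a uniformly random set of $s$ vertices red and the others blue. Choose the three matchings uniformly subject to joining only vertices of equal color, and again merge parallel edges. Reaching expansion $c'$ requires at least $c's\ge\eps nd$ new edges leaving the red set, so this graph is $\eps$-far.

Give the algorithm an oracle that returns the partner of a vertex $v$ in matching $i$. Three such queries simulate a neighbor query. Fix a deterministic algorithm making $Q\le\delta n/\sqrt s$ of these queries, where $\delta\le1/8$, and assume that it never asks for a partner already revealed. We show that its two transcript distributions have total variation distance $O(\delta)$.

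A vertex is \emph{seen} once it has occurred in a query or an answer. We augment the transcript with the colors of the seen vertices, which the algorithm does not read. In the YES experiment we invent them. A vertex first seen in a query is red with probability $s/n$, independently. A vertex first seen as an answer inherits the color of the queried vertex. Given the uncolored transcript, each seen vertex is then red with probability $s/n$. In the YES experiment, therefore, the expected number of queries at red vertices is at most $\delta\sqrt s$. By Markov's inequality, more than $\sqrt s$ red vertices are seen with probability at most $2\delta$.

Couple the two colored transcripts one step at a time, maximally at each step. Suppose they agree so far, with $j$ seen vertices of which $r\le\sqrt s$ are red. Here $j+1\le2Q\le n/4$. Let $(v,i)$ be the next query. If $v$ is unseen, its probability of being red is $s/n$ in one experiment and $(s-r)/(n-j)$ in the other. The difference is $O(r/n+js/n^2)=O(\sqrt s/n)$.

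Now suppose the color of $v$ agrees. Let $F\ge3n/4$ be the number of vertices other than $v$ with no revealed partner in matching $i$. The YES answer is uniform among them. The NO answer is uniform among those with the color of $v$, whose number $F'$ is determined by the colored transcript. In both experiments an unseen answer is uniform among the unseen vertices and has the color of $v$. It thus suffices to compare the probabilities of seen answers. If $v$ is red, then $F'\ge s-r-1\ge s/2$, and the coupling fails with probability at most
\[
 j/F+r/F'=O(1/\sqrt s).
\]
If $v$ is blue, then $F\ge F'\ge F-s\ge n/4$, and it fails with probability at most
\[
 r/F+j(1/F'-1/F)=O(\sqrt s/n).
\]

The probability that the coupling reaches a given common transcript is at most the probability of that transcript in the YES experiment. Summing over the steps bounds the failure probability by
\[
 2\delta+Q\cdot O(\sqrt s/n)+\delta\sqrt s\cdot O(1/\sqrt s)=O(\delta).
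\]
Averaging extends this bound to randomized algorithms. A tester must have acceptance probabilities differing by $1/3-o(1)$, which is impossible for a small absolute $\delta$. It therefore needs $\Omega(n/\sqrt s)=\Omega_{d,c'}(\sqrt{n/\eps})$ queries.
\end{proof}

\section{Limitations and open questions}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the exponent of $\eps n$ only up to a factor depending on $d$ and $c$. For constant $\eps$ we do not improve the exponent of $n$ in~\cite{Mel}. Our rejection threshold remains quadratic in $c$ because completeness uses Cheeger's inequality, and we do not know whether a threshold linear in $c$ is possible with $n^{1/2+\beta}$ queries. There is also a constant-factor window, $b\gamma<\eps<Cd^2\gamma$, to which neither Theorem~\ref{thm:lower} nor Proposition~\ref{prop:vacuous} applies.

The logarithmic factors matter when $\eps n$ is polylogarithmic in $n$. We do not know whether $o(n)$ queries suffice whenever $\eps n\to\infty$. Finally, the tester is not tolerant: far fewer than $\eps n$ edges between two large expanders can cause their seeds to merge. Accepting all graphs close to $\Xi_c(n)$ would require a more robust way to form the labels.

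\end{document}
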